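\documentclass[a4paper,12pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ii}{\operatorname{i}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ddb}{\partial\bar{\partial}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

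\title{The Weil-Petersson geometry of Landau-Ginzburg mirrors of Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The mirror map of a Calabi-Yau manifold takes values in a separated moduli space of manifolds with canonical metrics, and is expected to pull back the Weil-Petersson metric to one asymptotic to the $L^2$ metric of the K\"ahler cone. Stoppa asked for a Fano analogue. We prove one in all dimensions, for moduli of compactified Landau-Ginzburg models together with their potentials. The only hypothesis is that mirrors satisfying the period condition exist for an open set of K\"ahler parameters. We show that Laurent polynomial mirrors then exist for all parameters, that the Weil-Petersson potential is given by a convergent series in genus $0$ Gromov-Witten invariants, and that its leading term is the volume of the K\"ahler class. We also show that the quantum period determines the log canonical thresholds of the fibres of a compactified mirror, and so decides its adiabatic $K$-stability outside one borderline case.\\
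\textbf{MSC 2020:} 14J33, 32Q26 (Primary) 14D07, 14N35, 53C55 (Secondary)
\end{abstract}

\section{Introduction}

A polarised Calabi-Yau manifold carries a unique Ricci-flat metric \cite{Yau}. Such manifolds have a separated moduli space with a Weil-Petersson form \cite{Schumacher85}, given by the Tian-Todorov formula $-\ii\ddb\log\int|\Omega|^2$. Mirror symmetry predicts that, in the K\"ahler parameters of the mirror manifold, $\int|\Omega|^2$ is the volume of the K\"ahler class, corrected by lower order terms and by Gromov-Witten invariants. The Weil-Petersson metric should therefore approach the $L^2$ metric of the K\"ahler cone, studied in \cite{Wilson, TrennerWilson}.

Stoppa \cite{Stoppa} began the study of the corresponding problem for a Fano manifold $X$, whose mirror is a Landau-Ginzburg (LG) model $f\!: Z\to\PP^1$. Using gluing methods he mapped bounded sets of K\"ahler parameters to the Fujiki-Schumacher moduli space \cite{FS} of constant scalar curvature K\"ahler (cscK) manifolds. His construction covers del Pezzo surfaces with a Gorenstein toric degeneration and, conditionally, eight families of threefolds. He pointed out two further problems. The first is to construct a separated moduli space which remembers $f$, using twisted cscK metrics (\cite{Stoppa}, Remark 1.7). The second is to compare the pullback of the Weil-Petersson form with the $L^2$ metric in a suitable limit (\cite{Stoppa}, Remark 1.8).

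We solve the first problem in all dimensions, and then the second for the resulting moduli space. Our main result is Theorem \ref{MainThm}.

\subsection{Mirrors of Fano manifolds}

Let $X$ be a Fano manifold of dimension $n\geq 2$ and write $c_1=c_1(X)$. Its K\"ahler parameters form the algebraic torus
\begin{equation*}
T=H^2(X,\C)/2\pi\ii H^2(X,\Z).
\end{equation*}
For a point $q=e^{\tau}\in T$ and a curve class $\beta$ we set
\begin{equation*}
q^{\beta}=e^{\tau\cdot\beta},\qquad \omega=-(\tau+\bar\tau)\in H^2(X,\R).
\end{equation*}
(In the notation of \cite{Stoppa}, $\tau=-H$.) The group $\C^*$ acts on $T$ by $(t\cdot q)^{\beta}=t^{c_1\cdot\beta}q^{\beta}$. We write the regularised quantum period in the form
\begin{equation*}
\varpi_q(\lambda)=\lambda^{-1}+\sum_{c_1\cdot\beta\geq2}(c_1\cdot\beta)!\,\langle[\operatorname{pt}]\psi^{c_1\cdot\beta-2}\rangle_{0,1,\beta}\,q^{\beta}\lambda^{-c_1\cdot\beta-1}.
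\end{equation*}
Let $\TT=(\C^*)^n$ and $\Omega=\frac{dx_1}{x_1}\wedge\cdots\wedge\frac{dx_n}{x_n}$. The classical period of a Laurent polynomial $f$ on $\TT$ is
\begin{equation*}
\varpi_f(\lambda)=\frac{1}{(2\pi\ii)^n}\int_{(S^1)^n}\frac{\Omega}{\lambda-f}=\sum_{k\geq0}[f^k]_0\,\lambda^{-k-1},\qquad|\lambda|\gg1,
\end{equation*}
where $[\,\cdot\,]_0$ denotes the constant term.

\begin{definition}\label{MirrorDef}
A \emph{Laurent mirror} of $(X,q)$ is a Laurent polynomial $f$ on $\TT$ satisfying:
\begin{itemize}
\item[$(i)$] \emph{polytope condition:} the origin is an interior point of the Newton polytope of $f$;
\item[$(ii)$] \emph{period condition:} $\varpi_f=\varpi_q$;
\item[$(iii)$] \emph{genus condition:} a smooth projective model of a general level set of $f$ has $h^{n-1,0}=1$.
\end{itemize}
A \emph{compactified LG model} is a projective $n$-dimensional manifold $Z$, with $H^i(\cO_Z)=0$ for $i>0$, together with a surjective morphism $f\!:Z\to\PP^1$ such that $-K_Z\sim f^*(\infty)$. It is a \emph{compactified mirror} of $(X,q)$ if it contains $\TT$ as a Zariski open subset on which $f$ is a Laurent polynomial satisfying $(i)$ and $(ii)$.
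\end{definition}

The genus condition is automatic for compactified mirrors, by \eqref{GenusEq} below. The log Calabi-Yau compactified toric LG models of \cite{Prz17, Stoppa} are compactified mirrors. If $f$ has Newton polytope $\Delta$, with polar dual $\Delta^{\circ}$, we set
\begin{equation*}
\delta(f)=\frac{n!\vol(\Delta^{\circ})}{c_1^n}\in\Q_{>0}.
\end{equation*}
This equals $1$ if $X$ has a $\Q$-Gorenstein degeneration to the toric variety with fan polytope $\Delta$. We do not assume that such a degeneration exists.

\subsection{Moduli of compactified LG models}

Let $\omega_{FS}=\ii\ddb\log(1+|\lambda|^2)$. Our canonical metrics $\eta$ solve
\begin{equation}\label{TwistedEq}
\operatorname{Ric}(\eta)=f^*\omega_{FS}.
\end{equation}
Taking traces gives the twisted cscK equation $s(\eta)-\varepsilon\Lambda_{\eta}f^*\omega_{FS}=c$ of \cite{DervanRoss, Stoppa}, at the value $\varepsilon=1$. A compactified LG model has a meromorphic volume form $\Omega$ with divisor $-f^*(\infty)$, unique up to scale. For a compactified mirror it is the form $\Omega$ above (see Section \ref{GenusSec}). We set
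\begin{equation}\label{VDef}
V(f)=\frac{1}{(2\pi)^n}\int\frac{\ii^{n^2}\Omega\wedge\overline{\Omega}}{1+|f|^2},
\end{equation}
and use the same notation for the integral over $\TT$ when $f$ is any Laurent polynomial. By a \emph{polarisation} we mean the isomorphism class of a very ample line bundle without higher cohomology. By Matsusaka's theorem, a fixed multiple of any ample bundle with given Hilbert polynomial is of this kind.

\begin{thm}\label{ModuliThm}
Every K\"ahler class on a compactified LG model contains a unique solution of \eqref{TwistedEq}. Polarised compactified LG models $(Z,f,L)$ with fixed polynomial $\chi(aL-bK_Z)$ have a separated coarse moduli space $\mathfrak{M}$ of finite type, which is a complex orbifold. The Weil-Petersson form $\Omega_{WP}$ defined by the metrics \eqref{TwistedEq} is an orbifold K\"ahler form on $\mathfrak{M}$. In any family, with $\Omega$ chosen holomorphically, we have
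\begin{equation*}
\Omega_{WP}=-\ii\ddb\log V.
\end{equation*}
\end{thm}

The proof, in Section \ref{ModuliSec}, adapts the classical Calabi-Yau arguments. Unobstructedness results for LG models go back to \cite{KKP}. Moduli of Calabi-Yau fibrations up to automorphisms of the base are constructed, under a stability assumption, in \cite{HH}.

A \emph{family of compactified mirrors} consists of a local biholomorphism $U\to T$ and a polarised family of compactified LG models over $U$, with an open embedding of $\TT\times U$ which makes each fibre a compactified mirror at the corresponding parameter. By Theorem \ref{ModuliThm} it defines a holomorphic mirror map
\begin{equation*}
\Theta\!:U\to\mathfrak{M},
\end{equation*}
with no restriction on $n$ or on the size of $U$.

\begin{rmk}
It is necessary to remember $f$. If $f$ is mirror to $(X,q)$ then $tf$ is mirror to $(X,t\cdot q)$. So in Picard rank one we may take $Z$ to be independent of $q$, and then the Fujiki-Schumacher form pulls back to zero.
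\end{rmk}

\subsection{The Weil-Petersson form on K\"ahler moduli}

For a K\"ahler class $\omega$ on $X$ and $a\in H^2(X,\C)$, let $\|a\|^2_{\omega}$ be the mean square norm of the harmonic representative of $a$ with respect to a K\"ahler metric in $\omega$. This is the \emph{$L^2$ metric}. Since a harmonic $(1,1)$-form has constant trace, one has the well-known formula
\begin{equation}\label{L2Eq}
\|a\|^2_{\omega}=n^2\frac{|a\cdot\omega^{n-1}|^2}{(\omega^n)^2}-n(n-1)\frac{a\cdot\bar a\cdot\omega^{n-2}}{\omega^n}=-\partial_a\bar\partial_{a}\log\int_X\omega^n,
\end{equation}
where $\partial_a$ is the derivative with respect to $\tau$ in the direction $a$. We denote by $J_{\beta}\in H^{\operatorname{ev}}(X,\C)$ the coefficients of Givental's small $J$-function at $z=1$, recalled in Section \ref{JSec}.

\begin{thm}\label{MainThm}
Let $X$ be a Fano manifold of dimension $n\geq2$. Suppose that $(X,q)$ has a Laurent mirror for each $q$ in some nonempty analytic open subset of $T$.
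\begin{itemize}
\item[$(1)$] For every $q\in T$ the pair $(X,q)$ has a Laurent mirror, whose Newton polytope can be chosen independently of $q$.
\item[$(2)$] The number $\cV(q)=V(f)/\delta(f)$ is the same for all Laurent mirrors $f$ of $(X,q)$. The function $-\log\cV$ is continuous and plurisubharmonic on $T$, and every family of compactified mirrors satisfies
\begin{equation*}
\Theta^*\Omega_{WP}=-\ii\ddb\log\cV.
\end{equation*}
\item[$(3)$] There are a constant sesquilinear form $B$ on $H^{\operatorname{ev}}(X,\C)$ and $R>0$ such that, whenever $\omega-Rc_1$ is nef, we have the convergent expansion
\begin{equation}\label{SeriesEq}
\cV(q)=\sum_{d\geq0}(-1)^d\sum_{c_1\cdot\beta=c_1\cdot\beta'=d}q^{\beta}\bar q^{\beta'}B\big(e^{-\omega}\,\Gamma(1+d+c_1)^2J_{\beta},\,J_{\beta'}\big).
\end{equation}
\item[$(4)$] Let $\omega\to\infty$ in the cone over a compact set of K\"ahler classes. Then, uniformly in $\operatorname{Im}\tau$ and $a\in H^2(X,\C)$,
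\begin{equation*}
\cV(q)=\int_X\frac{\omega^n}{n!}+O(|\omega|^{n-1}),\qquad-\partial_a\bar\partial_a\log\cV=\big(1+O(|\omega|^{-1})\big)\|a\|^2_{\omega}.
\end{equation*}
In particular, at large radius every mirror map $\Theta$ is an orbifold immersion, and $\Theta^*\Omega_{WP}$ is asymptotic to the $L^2$ metric.
\end{itemize}
\end{thm}

\begin{rmk}
The hypothesis holds whenever a mirror map is defined on some open set. In particular it follows from assumption $(b)$ of \cite{Stoppa}, Section 1.5. It is known for del Pezzo surfaces of degree at least $3$ \cite{Prz17}, for toric Fano manifolds \cite{Givental}, and for the threefolds of \cite{DHKOP}, Proposition 1.11. In Picard rank one a single mirror suffices. This covers the rank one threefolds \cite{Prz17} and all Fano complete intersections of dimension at least $3$ \cite{Prz18}. No regularity in $q$ is assumed.
\end{rmk}

Theorem \ref{MainThm} has the following tropical consequence. It is classical for toric manifolds, and for Grassmannians it follows from \cite{RW}.

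\begin{cor}\label{PolytopeCor}
In the situation of Theorem \ref{MainThm}, let $A\in H^2(X,\Z)$ be ample. There are Laurent mirrors $f_z=\sum_ma_m(z)x^m$ of $(X,z^A)$, for $0<|z|\ll1$, whose coefficients are convergent Puiseux series. For any such family,
\begin{equation*}
\vol\{u\in\R^n:\langle m,u\rangle\leq\operatorname{ord}_z a_m\text{ for all }m\}=\delta(f_z)\,\frac{A^n}{n!}.
\end{equation*}
\end{cor}

The proofs are given in Sections \ref{LaurentSec} and \ref{PotentialSec}. The difficulty is that the period condition concerns one holomorphic period, while $V$ is an integral over the whole mirror, including its singular fibres. We work with the pushforward $\mu_f$ of Haar measure under $f$. The genus condition makes the monodromy of $\varpi_f$ irreducible, and the density of $\mu_f$ is a Hermitian expression in the branches of $\varpi_f$. We show that it satisfies the differential equations of $\varpi_f$ \emph{as a distribution, across the critical values}. Its Fourier transform therefore solves both the quantum differential equation and its conjugate, and so is sesquilinear in the $J$-function. Parseval's formula gives \eqref{SeriesEq} for generic $q$. Finally, this formula prevents the Newton polytope from shrinking in a limit of mirrors, which gives the result for all $q$.

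\begin{rmk}
The Fourier transform $\int e^{f-\bar f}|\Omega|^2$ is the sphere partition function of the physics literature \cite{GomisLee}. For gauged linear sigma models, its factorisation into holomorphic and antiholomorphic blocks and its relation to the K\"ahler potential appear in \cite{BC, JKLMR}. The idea of Fourier transforming a distribution-valued Hermitian pairing is due to Sabbah \cite{Sabbah}. Related metrics from $tt^*$ geometry are studied near large radius in \cite{Iritani}, and for homogeneous singularities in \cite{TangYan}. Tropical asymptotics of periods are developed in \cite{AGIS}. One expects $B$ to be expressible through the Gamma class of $X$. We do not prove this; Theorem \ref{MainThm} identifies only the leading coefficient.
\end{rmk}

\subsection{cscK metrics}

The measure $\mu_f$ also controls the untwisted problem of \cite{Stoppa} in adiabatic classes. Suppose $(X,q)$ has a Laurent mirror. Near $\lambda_0\in\C$, each analytic continuation of $\varpi_q$ is a sum of terms $(\lambda-\lambda_0)^{\alpha}\log^k(\lambda-\lambda_0)$ with $\alpha\in\Q$. Let $e(\lambda_0)$ be the least exponent $\alpha$ occurring in any continuation, and set
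\begin{equation*}
\kappa(X,q)=1+\min_{\lambda_0\in\C}e(\lambda_0).
\end{equation*}
This number depends only on $q$ and the Gromov-Witten invariants of $X$.

\begin{thm}\label{CscKThm}
Let $(Z,f)$ be any compactified mirror of $(X,q)$, with fibre class $F$ and an ample class $L$. Then $\lct(Z,f^*(\lambda_0))=1+e(\lambda_0)$ for all $\lambda_0\in\C$, and $\lct(Z,f^*(\infty))=1$. If $\kappa(X,q)>\frac12$, then $L+kF$ contains a cscK metric for $k\gg1$. If $\kappa(X,q)<\frac12$, then $Z$ is adiabatically $K$-unstable.

If $X\subset\PP^N$ is a Fano complete intersection of dimension at least $3$, with index $\iota$ and largest degree $d\geq2$, then $\kappa(X,q)=\min(1,\iota/d)$.
\end{thm}

This is proved in Section \ref{AdiabaticSec}, using Hattori's criterion \cite{Hattori}. It gives cscK compactified mirrors in every dimension, for instance for hypersurfaces of degree $d<\frac23(n+2)$. For the quartic threefold it gives the threshold $\frac14$ found in \cite{Stoppa}, now for every compactified mirror. We make no claim when $\kappa=\frac12$.

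\section{The moduli space}\label{ModuliSec}

In this Section we prove Theorem \ref{ModuliThm}.

\subsection{First step: canonical metrics}

The form $\Omega$ is a nowhere vanishing section of $K_Z+f^*\cO(1)$. So the integrand of \eqref{VDef} is a smooth positive volume form on $Z$, with Ricci form $f^*\omega_{FS}$. Equation \eqref{TwistedEq} says that $\eta^n$ is a constant multiple of this volume form. By Yau's theorem \cite{Yau} it has a unique solution in each K\"ahler class.

\subsection{Second step: separatedness and smoothness}

Use $(L,f)$ to embed $Z$ in $\PP^m\times\PP^1$, where $m+1=\chi(L)$. Since $H^1(\cO_Z)=0$, triviality of $K_Z+f^*\cO(1)$ is an open condition in families. The remaining conditions are clearly open. Thus our triples are the orbits of $PGL(m+1)$ on an open subscheme $\mathcal{H}$ of a Hilbert scheme.

We check that the action is proper, by the argument of Matsusaka-Mumford \cite{MM}. Let $\cZ,\cZ'$ be two families over a smooth curve germ, isomorphic as families of triples away from the origin. On a common resolution $W$ the two maps to $\PP^1$ agree. Generators of $K_{\cZ}+f^*\cO(1)$ and $K_{\cZ'}+f'^*\cO(1)$ pull back to sections of $K_W+f^*\cO(1)$. As $\cZ,\cZ'$ are smooth, the divisors $E,E'$ of these sections are effective, and their components are exactly the divisors contracted by $W\to\cZ$ and $W\to\cZ'$ respectively. The ratio of the sections is a function on the base, so $E-E'=kW_0$ for some integer $k$. The strict transform of $\cZ_0$ is not contained in $E$, so $k\leq0$. By symmetry $k=0$. Hence $\cZ\dashrightarrow\cZ'$ is an isomorphism in codimension one. It preserves the polarisations, so it identifies their section rings and is an isomorphism.

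The stabilisers are thus proper and affine, hence finite. By \cite{KeelMori} the quotient $\mathfrak{M}$ exists as a separated algebraic space of finite type.

It remains to see that $\mathcal{H}$ is smooth. We use Iacono's theorem \cite{Iacono}: if $Z$ is a projective manifold and $D\in|-kK_Z|$ is smooth, $k>0$, then the pair $(Z,D)$ has unobstructed deformations. Choose a coordinate on $\PP^1$ for which the fibres $F_0,F_{\infty}$ are smooth, and take $D=F_0+F_{\infty}$. A deformation of $(Z,f)$ over an Artin ring gives a deformation of $(Z,D)$, which lifts along any small extension. As $H^1(\cO_Z)=0$, the line bundles of the two lifted fibres are isomorphic. The isomorphism can be chosen to lift the given one, because units of the base ring lift. The two canonical sections then define a lift of $f$. The bundle $L$ lifts since $H^2(\cO_Z)=0$, and its sections lift since $H^1(L)=0$. So $\mathcal{H}$ is smooth and $\mathfrak{M}$ is an orbifold.

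\subsection{Third step: the Weil-Petersson form}

Consider a family over a disc with coordinate $s$. By the implicit function theorem the solutions $\eta_s\in2\pi c_1(L)$ vary smoothly. They are the restrictions to the fibres of the curvature $\ii\ddb\phi$ of a Hermitian metric on $L$. In fibre coordinates $z^{\alpha}$ put $g_{\alpha\bar\beta}=\phi_{\alpha\bar\beta}$ and
\begin{equation*}
v=\partial_s-g^{\bar\beta\alpha}\phi_{s\bar\beta}\partial_{\alpha},\qquad A=\bar\partial v|_{Z_s},\qquad c=\phi_{s\bar s}-g^{\bar\beta\alpha}\phi_{s\bar\beta}\phi_{\alpha\bar s}.
\end{equation*}
The horizontal lift $v$ depends only on the metrics $\eta_s$, and $(A,df(v))$ represents the Kodaira-Spencer class of the map $f$. The Weil-Petersson norm is
\begin{equation*}
\|\partial_s\|^2_{WP}=\frac{1}{\int\eta_s^n}\int_{Z_s}\big(|A|^2+|df(v)|^2_{FS}\big)\,\eta_s^n.
\end{equation*}
If it vanishes, then $v$ is a holomorphic lift of $\partial_s$ along $Z_s$ which annihilates $f$, so the first order deformation is trivial. Thus the norm is positive definite on orbifold charts.

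We now use Schumacher's identity \cite{Schumacher12}
\begin{equation*}
(\ddb\log\det g)(v,\bar v)=|A|^2+g^{\bar\beta\alpha}c_{\alpha\bar\beta}.
\end{equation*}
To check it at a point, choose normal coordinates on the fibre, and translate them linearly in $s$ so that $\phi_{s\bar\beta}=0$ there. Both sides then equal $\sum\phi_{s\bar s\alpha\bar\alpha}-\sum|\phi_{s\alpha\bar\beta}|^2$.

In our case $\det g$ is a constant multiple of $|\Omega/dz|^2(1+|f|^2)^{-1}V^{-1}$. So the left hand side is $-|df(v)|^2_{FS}-\partial_s\partial_{\bar s}\log V$. Averaging over $Z_s$ gives $\|\partial_s\|^2_{WP}=-\partial_s\partial_{\bar s}\log V$. This completes the proof of Theorem \ref{ModuliThm}.

\section{The measure of a Laurent polynomial}\label{LaurentSec}

In this Section we fix a lattice polytope $\Delta\subset\R^n$ with the origin in its interior. Let $\cL_{\Delta}$ be the variety of Laurent polynomials with Newton polytope exactly $\Delta$. Write $x_j=e^{u_j/2+\ii\theta_j}$, so that
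\begin{equation*}
\nu=(2\pi)^{-n}\ii^{n^2}\Omega\wedge\overline{\Omega}=(2\pi)^{-n}du\,d\theta
\end{equation*}
is a Haar measure on $\TT$. We set $\mu_f=f_*\nu$. Then $V(f)=\int_{\C}(1+|\lambda|^2)^{-1}d\mu_f$.

\subsection{Volume estimates}

\begin{lemma}\label{VolumeLemma}
\begin{itemize}
\item[$(a)$] $V$ is finite on $\cL_{\Delta}$. If $\chi$ is continuous on $\C$ and $O(|\lambda|^{-2})$ at infinity, then $f\mapsto\int\chi\,d\mu_f$ is continuous on $\cL_{\Delta}$.
\item[$(b)$] Suppose the coefficients of $f_z=\sum a_m(z)x^m\in\cL_{\Delta}$ are convergent Puiseux series of orders $w_m\in\Q\cup\{\infty\}$, with $w_0>0$. Put $s=-\log|z|^2$. Then
\begin{equation*}
\lim_{z\to0}s^{-n}V(f_z)=\vol\{u:\langle m,u\rangle\leq w_m\text{ for all }m\}.
\end{equation*}
In particular $s^{-n}V(zf)\to\vol(\Delta^{\circ})$ for $f\in\cL_{\Delta}$, and $\mu_f\{|\lambda|\leq r\}=O(\log^nr)$.
\item[$(c)$] If the origin is not interior to the Newton polytope of $f$, then $V(f)=\infty$.
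\end{itemize}
\end{lemma}

\begin{proof}
We first recall a standard sublevel estimate. Let $g$ be a trigonometric polynomial with exponents in a fixed finite set, whose largest coefficient has modulus $1$. Then $\{|g|\leq\epsilon\}\subset(S^1)^n$ has measure at most $C\epsilon^{c}$, with $C,c>0$ independent of $g$. In one variable and degree at most $d$ this follows from the bound $|g(x)|\geq2^{-d}\prod_j|x-r_j|/\max(1,|r_j|)$, where the $r_j$ are the roots. In general, expand $g$ in the last variable. By induction some coefficient has modulus at least $\sqrt{\epsilon}$ outside a set of measure $C\epsilon^{c}$, and there the one variable case applies.

For $f=\sum a_mx^m$ put $\varphi_f(u)=\max_m(\langle m,u\rangle+\log|a_m|^2)$. Applying the estimate to $g=e^{-\varphi_f(u)/2}f$ with $\epsilon=e^{-\varphi_f(u)/4}$ gives the upper bound in
\begin{equation}\label{SublevelEq}
1-Ce^{\varphi_f(u)}\leq\frac{1}{(2\pi)^n}\int\frac{d\theta}{1+|f|^2}\leq\min\big(1,Ce^{-c\varphi_f(u)}\big).
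\end{equation}
The lower bound follows from $|f|^2\leq Ce^{\varphi_f}$. The constants depend only on $\Delta$.

Locally uniformly on $\cL_{\Delta}$ we have $\varphi_f(u)\geq c|u|-C$, so $(a)$ follows by dominated convergence. For $(b)$, substitute $su$ for $u$. The functions $s^{-1}\varphi_{f_z}(su)$ converge uniformly to $\varphi(u)=\max_m(\langle m,u\rangle-w_m)$, whose zero set has measure zero. By \eqref{SublevelEq} the integrand converges almost everywhere to the indicator function of $\{\varphi<0\}$, with an integrable majorant. In case $(c)$, $f$ is bounded over a neighbourhood of fixed width of some ray in $\R^n$, and this region has infinite measure.
\end{proof}

\subsection{The genus condition}\label{GenusSec}

Let $f\in\cL_{\Delta}$, and let $Z\supset\TT$ be any smooth projective compactification on which $f$ is a morphism to $\PP^1$. Since $V(f)<\infty$, the form $\Omega$ is a square integrable section of $K_Z+f^*\cO(1)$ over $\TT$. It therefore extends to a holomorphic section on $Z$. As $Z$ is rational and $n\geq2$, we have $H^0(K_Z)=H^1(K_Z)=0$. So for a smooth fibre $F$ the residue gives
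\begin{equation}\label{GenusEq}
H^0(Z,K_Z+f^*\cO(1))\cong H^0(F,K_F).
\end{equation}
Thus $h^{n-1,0}(F)\geq1$, and the genus condition says that $\Omega$ spans the left hand side. For a compactified mirror $K_Z+f^*\cO(1)$ is trivial. So the genus condition holds, and $\Omega$ has divisor $-f^*(\infty)$.

\begin{lemma}\label{ClosedLemma}
The locus $\cL^1_{\Delta}\subset\cL_{\Delta}$ where the genus condition holds is Zariski closed.
\end{lemma}

\begin{proof}
Let $p(f,\lambda)$ be the sum of the geometric genera of the components of $\{f=\lambda\}\subset\TT$. By generic resolution of singularities and Noetherian induction, $p$ is constructible on $\cL_{\Delta}\times\C$. It cannot increase under specialisation along a curve. Indeed, after semistable reduction, each component of the special level set is dominated by a component of the central fibre, and the sum of the geometric genera of the latter is at most that of the general fibre \cite{Morrison}. So $p$ is lower semicontinuous, and $\cL^1_{\Delta}=\{f:p(f,\lambda)\leq1\text{ for all }\lambda\}$ is closed.
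\end{proof}

\subsection{Periods}

Let $S$ be a smooth irreducible quasi-projective variety, possibly a point, with a morphism $S\to\cL^1_{\Delta}$, $s\mapsto f_s$. After shrinking $S$, the compactifications $Z_s$ form a smooth projective family. We may also assume that its map to $S\times\PP^1$ is smooth outside a divisor $\Sigma$ which contains $S\times\{\infty\}$ and is finite and \'etale over $S$. We write $w$ for a local equation of $\Sigma$, of the form $\lambda-\lambda_j(s)$ or $1/\lambda$. Put $\varpi(s,\lambda)=\varpi_{f_s}(\lambda)$.

\begin{prop}\label{PeriodProp}
\begin{itemize}
\item[$(a)$] The analytic continuations of $\varpi$ span an irreducible local system $\mathcal{P}$ on $(S\times\PP^1)\setminus\Sigma$.
\item[$(b)$] The measure $\mu_{f_s}$ has a density $\rho(s,\lambda)$ with respect to Lebesgue measure. In a local basis $\varpi_i$ of $\mathcal{P}$ we have $\rho=\sum h_{ij}\varpi_i\overline{\varpi}_j$ with constant $h_{ij}$.
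\item[$(c)$] Fix $s$ and a point of $\Sigma_s$, and let $e$ be the least exponent of $w$ occurring there in the functions $\varpi_i(s,\cdot)$. Then, for some $M$ and all small $w$,
\begin{equation*}
|w|^{2e}\big|\log|w|\big|^{-M}\leq\rho\leq|w|^{2e}\big|\log|w|\big|^{M}.
\end{equation*}
\item[$(d)$] Near a point of $\Sigma\cap(S\times\C)$, the function $\rho$ is a finite sum of terms $|w|^{2\alpha}(\log|w|^2)^k\phi$ with $\alpha>-1$ and $\phi$ smooth. At infinity $\rho=O(|\lambda|^{-2}\log^M|\lambda|)$, locally uniformly in $s$.
\end{itemize}
\end{prop}

\begin{proof}
The middle cohomology of the fibres $F=F_{s,\lambda}$ is a polarisable variation of Hodge structure. By \cite{Deligne87}, Proposition 1.13, it is a direct sum of complex subvariations with irreducible monodromy. The Hodge bundle $H^{n-1,0}$ has rank one, so it lies in a single summand $\mathbb{V}$. The residue $\sigma$ of $\Omega/(f-\lambda)$ along $F$ is an algebraic section of this bundle. The functions $\ell(\sigma)$, for flat sections $\ell$ of $\mathbb{V}^{\vee}$, form a nonzero quotient of $\mathbb{V}^{\vee}$, hence an irreducible local system.

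To prove $(a)$ it suffices to show that $\varpi$ is one of these functions. The map $H^n(Z_s,\Q)\to H^n(\TT,\Q)$ vanishes, since the weights are $n$ and $2n$. So $(S^1)^n$ is rationally null-homologous in $Z_s$. For large $\lambda$, the Gysin sequence shows that it is homologous in $Z_s\setminus F$ to the tube over a rational cycle $\gamma$ in $F$. The form $\Omega/(\lambda-f)$ is holomorphic on $Z_s\setminus F$. By the residue formula $\varpi$ is a constant multiple of $\int_{\gamma}\sigma$, and this persists under small variations of $(s,\lambda)$.

By Fubini's theorem $\rho=h(\sigma,\sigma)$, where $h$ is a positive multiple of the flat Hermitian form $\ii^{(n-1)^2}\int_Fx\wedge\bar y$. This gives $(b)$. It also shows that $\rho$ is a constant multiple of the squared Hodge norm of $\sigma$.

The Gauss-Manin connection is regular, with quasi-unipotent local monodromy \cite{Deligne70, Schmid}. So in a flat frame of $\mathbb{V}$ near $\Sigma$ we can write
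\begin{equation}\label{ExpansionEq}
\sigma=w^{N}g(s,w).
\end{equation}
Here $N$ is a constant matrix with rational eigenvalues in $(-1,0]$, and $g$ is single-valued with at most a pole along $w=0$. Fix $s$. On a sector, the Euclidean norm of $\sigma$ in this frame is comparable with $|w|^e$ up to powers of $|\log|w||$. By Schmid's norm estimates (\cite{Schmid}, Theorem 6.6), the Hodge norms of flat sections of $\mathbb{V}$ and $\mathbb{V}^{\vee}$ grow at most like such powers. This proves $(c)$.

At a finite point $\lambda_0$, the function $|f_s-\lambda_0|^{-2c}$ is locally integrable on $Z_s$ for small $c>0$, and $\Omega$ is holomorphic near the fibre. So $|w|^{-2c}\rho$ is integrable, and $(c)$ gives $e>-1$. This holds for every $s$, so $g$ is holomorphic. Since $e^{2\pi\ii N}$ preserves $h$ and the eigenvalues of $N$ lie in $(-1,0]$, the matrix $N$ is self-adjoint for $h$. Therefore $\rho=h(|w|^{2N}g,g)$, which has the form claimed in $(d)$. At infinity, $(c)$ and the logarithmic growth in Lemma \ref{VolumeLemma} $(b)$ give $e\geq1$ for every $s$. The uniform bound then follows from \eqref{ExpansionEq}.
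\end{proof}

\begin{cor}\label{RigidityCor}
If $f\in\cL^1_{\Delta}$ and $f'\in\cL^1_{\Delta'}$ have the same classical period, then
\begin{equation*}
\mu_f/\vol(\Delta^{\circ})=\mu_{f'}/\vol(\Delta'^{\circ}).
\end{equation*}
\end{cor}

\begin{proof}
The products $\varpi_i\overline{\varpi}_j$ are linearly independent. Both densities are single-valued, so they are monodromy invariant elements of $\mathcal{P}\otimes\overline{\mathcal{P}}$. By Schur's lemma they are proportional. Lemma \ref{VolumeLemma} $(b)$ determines the ratio.
\end{proof}

The next result says that the singular fibres contribute no source terms to the differential equations for $\rho$.

\begin{prop}\label{DistributionProp}
If an algebraic differential operator $P$ on $S\times\C$ annihilates $\varpi$, then $P\rho=0$ in the sense of distributions on all of $S\times\C$.
\end{prop}

\begin{proof}
The operator $P$ annihilates $\mathcal{P}$ and commutes with antiholomorphic functions, so $P\rho=0$ away from $\Sigma$. Near $\Sigma$ we use analytic continuation in an exponent $z$. For $\operatorname{Re}z\gg0$, the Leibniz rule gives
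\begin{equation}\label{LeibnizEq}
P(|w|^{2z}\rho)=\sum_{j\geq1}z^j|w|^{2z}P_j\rho.
\end{equation}
The sum is finite, and the $P_j$ are holomorphic differential operators with poles along $w=0$, applied pointwise. There is no term with $j=0$ because $P\rho=0$ off $\Sigma$. By Proposition \ref{PeriodProp} $(d)$, each $P_j\rho$ is a sum of terms $w^{-m}|w|^{2\alpha}(\log|w|^2)^k\phi$ with $\alpha>-1$. The identity
\begin{equation*}
w^{-m}|w|^{2\zeta}=\frac{1}{(\zeta+1)\cdots(\zeta+m)}\,\partial_{\bar w}^{\,m}\big((\bar w/w)^m|w|^{2\zeta}\big)
\end{equation*}
continues its left hand side to a holomorphic family of distributions on $\operatorname{Re}\zeta>-1$. Differentiating in $\zeta$ gives the same with logarithms. So each $|w|^{2z}P_j\rho$ continues holomorphically to a half plane containing $z=0$, as does the left hand side of \eqref{LeibnizEq}. Setting $z=0$ proves the claim.
\end{proof}

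\section{The Weil-Petersson potential}\label{PotentialSec}

In this Section we prove Theorem \ref{MainThm} and Corollary \ref{PolytopeCor}.

\subsection{First step: the $J$-function}\label{JSec}

For $\gamma\in H^{\operatorname{ev}}(X,\C)$ define $J^{\gamma}_0=\gamma$ and, for $\beta\neq0$,
\begin{equation*}
\int_XJ^{\gamma}_{\beta}\cup\alpha=\Big\langle\gamma,\frac{\alpha}{1-\psi}\Big\rangle_{0,2,\beta}\quad\text{for all }\alpha.
\end{equation*}
Set $J^{\gamma}(\tau)=e^{\tau}\sum_{\beta}q^{\beta}J^{\gamma}_{\beta}$, where $e^{\tau}$ now denotes the exponential in cohomology, and write $J=J^1$, $J_{\beta}=J^1_{\beta}$. We use two standard facts (see \cite{CoxKatz}, Chapter 10). First, the $J^{\gamma}$ form a fundamental solution of the quantum differential equation
\begin{equation}\label{QDE}
\partial_aJ^{\gamma}=J^{a\star\gamma},\qquad a\in H^2(X,\C),
\end{equation}
where $\star$ is the small quantum product. Its structure constants are regular functions on $T$, because $X$ is Fano. Second, by the string equation, the $H^0$-component of $J$ is the unregularised quantum period.

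\begin{lemma}\label{JLemma}
We have $\sum_{c_1\cdot\beta=d}\|J^{\gamma}_{\beta}\|\leq C^{d+1}/d!$.
\end{lemma}

\begin{proof}
Write $c_1\star\gamma=c_1\gamma+\sum_{\beta'\neq0}q^{\beta'}A_{\beta'}\gamma$. The sum is finite, and $A_{\beta'}$ has complex degree $1-c_1\cdot\beta'$. For $c_1\cdot\beta=d$, equation \eqref{QDE} gives
\begin{equation*}
(d+c_1)J^{\gamma}_{\beta}=J^{c_1\gamma}_{\beta}+\sum_{\beta'\neq0}J^{A_{\beta'}\gamma}_{\beta-\beta'}.
\end{equation*}
Let $b_d=\sum_{c_1\cdot\beta=d}\max_{\gamma}(1+d)^{-\deg\gamma}\|J^{\gamma}_{\beta}\|$, where $\gamma$ runs over a homogeneous basis. For $d\geq1$ we have $\|(d+c_1)^{-1}\|\leq C/(1+d)$. Descending induction on $\deg\gamma$ then gives $b_d\leq C\sum_{k=1}^{\min(d,n+1)}d^{-k}b_{d-k}$. Hence $d!\,b_d\leq C\sum_k(d-k)!\,b_{d-k}$, and $d!\,b_d$ grows at most exponentially.
\end{proof}

\subsection{Second step: Fourier transform}

For each $\Delta$, the pairs $(f,q)\in\cL^1_{\Delta}\times T$ satisfying the period condition form a Zariski closed subset $M_{\Delta}\subset\cL_{\Delta}\times T$, by Lemma \ref{ClosedLemma}. There are countably many lattice polytopes. So by our hypothesis and Baire's theorem some $M_{\Delta}$ dominates $T$. We fix this $\Delta$ and write $\delta=n!\vol(\Delta^{\circ})/c_1^n$. Choose a smooth irreducible locally closed subvariety $S\subset M_{\Delta}$, \'etale over $T$, to which Proposition \ref{PeriodProp} applies. We use $\tau$ as a local coordinate on $S$.

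The measures $\mu_f$ are tempered. We write their Fourier transforms as
\begin{equation*}
\widehat{\mu}_f(\xi)=\int_{\C}e^{\xi\lambda-\overline{\xi\lambda}}\,d\mu_f(\lambda).
\end{equation*}
By Lemma \ref{VolumeLemma} $(a)$ and Proposition \ref{PeriodProp} $(d)$, the density $\rho(s,\cdot)$ lies in $L^1+L^2$, with locally uniform bounds. Thus $u(s,\xi)=\widehat{\mu}_{f_s}(\xi)$ is a locally integrable \emph{function} on $S\times\C$.

\begin{prop}\label{FourierProp}
There is a sesquilinear form $B$ on $H^{\operatorname{ev}}(X,\C)$ such that the function
\begin{equation}\label{PsiEq}
\Psi(q)=\sum_{\beta,\beta'}(-1)^{c_1\cdot\beta'}q^{\beta}\bar q^{\beta'}B(e^{-\omega}J_{\beta},J_{\beta'})
\end{equation}
on $T$ satisfies, for all $(f,q)\in S$,
\begin{equation}\label{FourierEq}
\widehat{\mu}_f(\xi)=\delta(f)\,\Psi(\xi\cdot q)\quad\text{for almost every }\xi.
\end{equation}
\end{prop}

\begin{proof}
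Put $\cJ^{\gamma}(\tau,\xi)=J^{\gamma}(\tau+c_1\log\xi)$ and $\cJ=\cJ^1$. Let $\mathcal{D}$ be the ring generated by $\C[T][\xi]$ and the derivations $\partial_a$, $\xi\partial_{\xi}$. For $P\in\mathcal{D}$, let $\widehat{P}$ be the operator obtained by the substitution
\begin{equation*}
\xi\mapsto-\partial_{\lambda},\qquad\xi\partial_{\xi}\mapsto-\partial_{\lambda}\circ\lambda.
\end{equation*}
The map $\xi^k/k!\mapsto\lambda^{-k-1}$ intertwines $P$ with $\widehat{P}$. By the period condition it takes the $H^0$-component of $\cJ$ to $\varpi$. So $P\cJ=0$ implies $\widehat{P}\varpi=0$, and then $\widehat{P}\rho=0$ by Proposition \ref{DistributionProp}. Taking Fourier transforms gives $Pu=0$. Since $\rho$ is real we also have $\overline{u(s,\xi)}=u(s,-\xi)$. Denoting the substitution $\xi\mapsto-\xi$ by a superscript $-$, we obtain
\begin{equation}\label{AnnihilatorEq}
P\cJ=0\quad\Longrightarrow\quad Pu=0\ \text{ and }\ \overline{P^-}u=0.
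\end{equation}

We now solve this system. By \eqref{QDE}, all derivatives of $\cJ$ lie in the span of the $\cJ^{\gamma}$ over the field $\C(T)(\xi)$. Choose $Q_1=1,Q_2,\ldots,Q_r\in\mathcal{D}$ such that the $Q_i\cJ$ form a basis of the subspace spanned by these derivatives. For each of our derivations $\nabla$ there is a rational matrix $A^{\nabla}$ with
\begin{equation*}
\nabla Q_i\cJ=\sum_jA^{\nabla}_{ij}Q_j\cJ.
\end{equation*}
Let $W\subset S\times\C^*$ be a nonempty Zariski open set, invariant under $\xi\mapsto-\xi$, on which a common denominator of the $A^{\nabla}$ is invertible and the vectors $Q_i\cJ$ are pointwise independent. Locally on $W$, a suitable choice of $r$ components of these vectors gives an invertible matrix $\Phi$ with $\nabla\Phi=A^{\nabla}\Phi$. Its first row consists of components of $\cJ$. Clearing denominators and using \eqref{AnnihilatorEq}, the matrix of distributions $\mathbf{u}=(Q_i\overline{Q_j^-}u)$ satisfies
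\begin{equation*}
\nabla\mathbf{u}=A^{\nabla}\mathbf{u},\qquad\overline{\nabla}\mathbf{u}=\mathbf{u}\,(A^{\nabla,-})^*.
\end{equation*}
So $\Phi^{-1}\mathbf{u}\,((\Phi^-)^*)^{-1}$ is locally constant. Reading off the entry $u=\mathbf{u}_{11}$, we see that $u$ is real analytic on $W$, and is locally a constant sesquilinear expression in $\cJ(\tau,\xi)$ and $\cJ(\tau,e^{\pi\ii}\xi)$. Absorbing $\delta$ and the factor $e^{\pi\ii c_1}$ into the form, on some open set we have $u=\delta\,\widetilde{\Psi}(\tau+c_1\log\xi)$, where
\begin{equation*}
\widetilde{\Psi}(\tau)=\sum_{\beta,\beta'}(-1)^{c_1\cdot\beta'}q^{\beta}\bar q^{\beta'}p_{\beta\beta'}(\tau,\bar\tau),\qquad p_{\beta\beta'}(\tau,\bar\tau)=B(e^{\tau}J_{\beta},e^{\tau}J_{\beta'}).
\end{equation*}
By Lemma \ref{JLemma}, $\widetilde{\Psi}$ is real analytic on all of $H^2(X,\C)$. So the identity continues along every path in the connected set $W$.

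The morphism $W\to T$, $(s,\xi)\mapsto\xi\cdot q$, is dominant. Hence the image of $\pi_1(W)$ is a subgroup $\Lambda$ of finite index in $2\pi\ii H^2(X,\Z)$. As $u$ is single-valued, $\widetilde{\Psi}$ is $\Lambda$-periodic. The polynomials $p_{\beta\beta'}$ are uniquely determined by $\widetilde{\Psi}$. To see this, treat $\tau$ and $\bar\tau$ as independent variables, and note that their coordinates are algebraically independent over the holomorphic functions on $T\times T$. So each $p_{\beta\beta'}$ is $\Lambda$-periodic. Being a polynomial, it depends only on $\tau+\bar\tau=-\omega$, and thus equals $p_{\beta\beta'}(-\omega,0)=B(e^{-\omega}J_{\beta},J_{\beta'})$. Therefore $\widetilde{\Psi}$ descends to the function \eqref{PsiEq}.

The complement of $W$ has measure zero and $u$ is locally integrable, so \eqref{FourierEq} holds for almost all points of $S$. Both sides are continuous families of distributions in $\xi$, by Lemmas \ref{VolumeLemma} $(a)$ and \ref{JLemma}. So it holds on all of $S$.
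\end{proof}

\subsection{Third step: the series}

Let $\cV_B(q)$ denote the right hand side of \eqref{SeriesEq}. If $\omega-Rc_1$ is nef, then $|q^{\beta}|\leq e^{-Rc_1\cdot\beta/2}$ for effective $\beta$. Moreover $\|\Gamma(1+d+c_1)\|\leq C^{d+1}d!$. So by Lemma \ref{JLemma} the series $\cV_B$ converges, with all derivatives, when $R$ is large.

\begin{lemma}\label{SeriesLemma}
There is $R>0$ such that $V(f)=\delta(f)\cV_B(q)$ whenever $f$ is a Laurent mirror of $(X,q)$ satisfying \eqref{FourierEq} and $\omega-Rc_1$ is nef. On the cone over a compact set of K\"ahler classes we have, for large $\omega$,
\begin{equation}\label{AsymptoticEq}
\cV_B(q)=\int_X\frac{\omega^n}{n!}+p(\omega)+E(q),
\end{equation}
where $p$ is a polynomial of degree less than $n$, and $E$ and all its derivatives in $\tau,\bar\tau$ are $O(e^{-c|\omega|})$ for some $c>0$.
\end{lemma}

\begin{proof}
Use $(1+|\lambda|^2)^{-1}=\int_0^{\infty}e^{-r}e^{-r|\lambda|^2}dr$ and Parseval's formula for the Gaussian. This gives
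\begin{equation*}
V(f)=\frac{\delta(f)}{\pi}\int_0^{\infty}\int_{\C}e^{-r-|\xi|^2}\,\Psi(\sqrt{r}\xi\cdot q)\,d^2\xi\,dr.
\end{equation*}
Put $\zeta=\sqrt{r}\xi$. Replacing $q$ by $\zeta\cdot q$ multiplies $q^{\beta}$ by $\zeta^{c_1\cdot\beta}$ and $e^{-\omega}$ by $|\zeta|^{2c_1}$. By Lemma \ref{JLemma}, the sum of the absolute values of the terms of $\Psi(\zeta\cdot q)$ is at most
\begin{equation*}
C_q\big(1+\big|\log|\zeta|\big|\big)^n\exp\big(2Ce^{-R/2}|\zeta|\big).
\end{equation*}
Since $2|\zeta|\leq r+|\xi|^2$, we may integrate term by term once $Ce^{-R/2}<1$. Integration over $\arg\xi$ selects the terms with $c_1\cdot\beta=c_1\cdot\beta'=d$. With $y=|\xi|^2$, the remaining integral is
\begin{equation*}
\int_0^{\infty}\int_0^{\infty}e^{-r-y}(ry)^{d+c_1}\,dr\,dy=\Gamma(1+d+c_1)^2.
\end{equation*}
This proves the first claim.

Let $E$ be the sum of the terms with $d\geq1$. On our cone $|q^{\beta}\bar q^{\beta'}|\leq e^{-2cd|\omega|}$, and each derivative of this factor costs $O(d)$. This gives the bounds on $E$. The term with $d=0$ is $B(e^{-\omega}\Gamma(1+c_1)^2,1)$. It is a polynomial in $\omega$ of degree at most $n$, whose part of degree $n$ is $b\int_X\omega^n/n!$ for some constant $b$.

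To find $b$, take $(f,q)\in S$. The pair $(zf,z\cdot q)$ also satisfies \eqref{FourierEq}, and its real class is $\omega+sc_1$ with $s=-\log|z|^2$. Hence $s^{-n}V(zf)\to b\,\delta\,c_1^n/n!=b\vol(\Delta^{\circ})$ as $z\to0$. By Lemma \ref{VolumeLemma} $(b)$, $b=1$.
\end{proof}

\subsection{Fourth step: extension to all parameters}

The torus $\TT$ acts on $\cL^1_{\Delta}$ by rescaling the variables, and this preserves $\varpi_f$ and $\mu_f$.

\begin{prop}\label{ProperProp}
Let $(f_k,q_k)\in M_{\Delta}$ satisfy \eqref{FourierEq}, with $q_k\to q\in T$. After passing to a subsequence and acting by elements of $\TT$, the $f_k$ converge to some $f\in\cL_{\Delta}$. The pair $(f,q)$ lies in $M_{\Delta}$ and satisfies \eqref{FourierEq}.
\end{prop}

\begin{proof}
Let $\|\cdot\|$ be the largest modulus of a coefficient. Choose $f_k$ in its orbit so that $\|f_k\|$ exceeds the infimum over the orbit by at most $1$. Suppose $\|f_k\|\to\infty$ along a subsequence. We may assume $f_k/\|f_k\|\to g$. For each $j$ the constant terms $[f_k^j]_0$ are bounded, by the period condition, so $[g^j]_0=0$ for all $j\geq1$. By the theorem of Duistermaat and van der Kallen \cite{DvdK}, this implies that the Newton polytope of $g$ does not contain the origin. So some $t\in\TT$ has $\|t^*g\|<\frac14$. Then $\|t^*f_k\|<\frac12\|f_k\|$ for large $k$, contrary to our choice.

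We may therefore assume $f_k\to f$, where $f$ has Newton polytope $\Delta'\subset\Delta$. For small $z\neq0$, Fatou's lemma and Lemma \ref{SeriesLemma} give
\begin{equation*}
V(zf)\leq\liminf_kV(zf_k)=\delta\,\cV_B(z\cdot q)<\infty.
\end{equation*}
By Lemma \ref{VolumeLemma} $(c)$ the origin is interior to $\Delta'$. Letting $z\to0$, Lemma \ref{VolumeLemma} $(b)$ and \eqref{AsymptoticEq} give $\vol(\Delta'^{\circ})\leq\vol(\Delta^{\circ})$. Since $\Delta'^{\circ}\supset\Delta^{\circ}$, we conclude that $\Delta'=\Delta$. Now $(f,q)\in M_{\Delta}$ because $M_{\Delta}$ is closed in $\cL_{\Delta}\times T$, and \eqref{FourierEq} passes to the limit by Lemma \ref{VolumeLemma} $(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
The image of $S$ is dense in $T$. So Propositions \ref{FourierProp} and \ref{ProperProp} give, for every $q\in T$, a Laurent mirror in $\cL_{\Delta}$ satisfying \eqref{FourierEq}. This proves $(1)$.

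By Corollary \ref{RigidityCor}, the measure $\mu_f/\delta(f)$ is the same for all Laurent mirrors of $(X,q)$. Hence $\cV$ is well defined, and \eqref{FourierEq} holds for every Laurent mirror at every $q$. Lemma \ref{SeriesLemma} now gives $(3)$. Proposition \ref{ProperProp} and Lemma \ref{VolumeLemma} $(a)$ show that $\cV$ is continuous.

Consider the smooth projective family $\cZ\to S$ of compactifications. By \eqref{GenusEq}, the direct image of $K_{\cZ/S}+f^*\cO(1)$ is the line bundle generated by $\Omega$, whose squared $L^2$ norm is $V$. Berndtsson's theorem \cite{Berndtsson} says that the direct image of the relative canonical bundle twisted by a semipositive line bundle is semipositive. So $-\log\cV$ is plurisubharmonic on the image of $S$, which is Zariski open in $T$. By continuity it is plurisubharmonic everywhere.

In a family of compactified mirrors over $U$, the toric form $\Omega$ is a holomorphic family of generators, by Section \ref{GenusSec}. So $\Theta^*\Omega_{WP}=-\ii\ddb\log V$ by Theorem \ref{ModuliThm}. The function $V/\cV=\delta(f)$ on $U$ is continuous with rational values, hence locally constant. This completes the proof of $(2)$.

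Finally, \eqref{AsymptoticEq} gives the first estimate in $(4)$. It also shows that, as $s\to\infty$,
\begin{equation*}
\log\cV(e^{s\tau})-n\log s=\log\int_X\frac{\omega^n}{n!}+O(s^{-1}).
\end{equation*}
This holds with all derivatives in $\tau,\bar\tau$, uniformly for $\omega=-(\tau+\bar\tau)$ in a compact set of K\"ahler classes. Taking two derivatives and using \eqref{L2Eq} gives the second estimate.
\end{proof}

\begin{proof}[Proof of Corollary \ref{PolytopeCor}]
The map $M_{\Delta}\to T$ is surjective, so some algebraic curve in $M_{\Delta}$ dominates the subgroup $\{z^A\}$. A branch of this curve at $z=0$ gives the family $f_z$. For any such family the Newton polytope is constant for small $z\neq0$, and $a_0=0$ by the period condition. Here $\omega=sA$ with $s=-\log|z|^2$. The claim follows by comparing Lemma \ref{VolumeLemma} $(b)$ with Theorem \ref{MainThm} $(4)$.
\end{proof}

\section{Adiabatic classes}\label{AdiabaticSec}

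In this Section we prove Theorem \ref{CscKThm}.

\subsection{Log canonical thresholds}

Let $(Z,f)$ be a compactified mirror and $\lambda_0\in\C$. The form $\Omega$ is holomorphic and nowhere zero near $f^{-1}(\lambda_0)$. So the analytic description of the log canonical threshold reads
\begin{equation*}
\lct(Z,f^*(\lambda_0))=\sup\Big\{c:\int_{|\lambda-\lambda_0|<1}|\lambda-\lambda_0|^{-2c}\,d\mu_f<\infty\Big\}.
\end{equation*}
We may add $\lambda_0$ to $\Sigma$. By Proposition \ref{PeriodProp} $(a)$ and $(c)$, the supremum is $1+e(\lambda_0)$. Near $f^{-1}(\infty)$ the form $\Omega/f$ generates $K_Z$. By Lemma \ref{VolumeLemma} $(b)$, the function $|\lambda|^{2c-2}$ is $\mu_f$-integrable at infinity for all $c<1$. So the threshold at infinity is $1$.

The canonical bundle formula gives $K_Z\sim_{\Q}f^*(K_{\PP^1}+M+D)$, where $M$ is the moduli divisor and $D=\sum_p(1-\lct(Z,f^*(p)))\,p$. As $-K_Z\sim F$, we have $\deg(M+D)=1$. Hattori (\cite{Hattori}, Theorems A and B) proves the following. If the base $(\PP^1,D,M)$ is log-twisted $K$-stable, then $L+kF$ contains a cscK metric for $k\gg1$. If the base is not log-twisted $K$-semistable, then $Z$ is adiabatically $K$-unstable. In our situation the base is $K$-stable, respectively $K$-semistable, exactly when the largest coefficient of $D$ is less than, respectively at most, $\frac12\deg(M+D)$ (see the appendix of \cite{Hattori}). This coefficient is $1-\kappa(X,q)$, which proves the first part of Theorem \ref{CscKThm}.

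\subsection{Complete intersections}

Let $X\subset\PP^N$ have degrees $d_1,\ldots,d_r\geq2$ and index $\iota=N+1-\sum d_j$. Compactified mirrors exist by \cite{Prz18}. By Givental's formula \cite{Givental},
\begin{equation*}
\varpi_q(\lambda)=\lambda^{-1}G(q\lambda^{-\iota}),\qquad G(x)=\sum_{k\geq0}\frac{(\iota k)!\prod_j(d_jk)!}{(k!)^{N+1}}\,x^k,
\end{equation*}
after a translation of $\lambda$ if $\iota=1$. The series $G$ is hypergeometric of order $n$. Its upper parameters are the fractions $a/m$, where $m$ runs through $\iota,d_1,\ldots,d_r$ and $0<a<m$. Its lower parameters all equal $1$.

No upper parameter is an integer. So by \cite{BH} the monodromy is irreducible. It is generated by a unipotent element at $x=0$ and a pseudo-reflection at the finite nonzero singular point. The exponents are $0,1,\ldots,n-2,\frac n2-1$ at that point, and are the upper parameters at $x=\infty$.

The monodromy group in the variable $\lambda$ contains the pseudo-reflection and the $\iota$-th power of the unipotent element, so it is still irreducible. Hence all exponents occur in the continuations of $\varpi_q$. It follows that $e(\lambda_0)=0$ for $\lambda_0\neq0$, while
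\begin{equation*}
e(0)=\frac{\iota}{\max(\iota,d_1,\ldots,d_r)}-1.
\end{equation*}
Thus $\kappa(X,q)=\min(1,\iota/d)$, which completes the proof of Theorem \ref{CscKThm}.

\end{document}
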